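\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Kom}{Kom}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\ps}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Categorified Jones-Wenzl Projectors of Optimal Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper and Krushkal categorified the Jones-Wenzl projector $p_n$ by an infinite complex of Temperley-Lieb diagrams, which they wrote out for $n\le 3$. For every $n$, and over the same ground ring, we construct such a complex whose chain groups are given by a closed formula. It has on the order of $h^{\lfloor n/2\rfloor}$ diagrams in homological degrees at most $h$, and we prove that its rate of growth is optimal for each diagram separately. We also determine which of Hogancamp's Koszul complexes on the projector are bounded up to homotopy, and we find the chain groups of their minimal complexes. The smallest has $2^{\lfloor n/2\rfloor}E_{n+1}$ diagrams, where $E_{n+1}$ is an Euler zigzag number.
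\end{abstract}

\maketitle

\section{Introduction}

In \cite{CK} Cooper and Krushkal lifted the Jones-Wenzl projector $p_n\in\TL_n$ to Bar-Natan's version \cite{BN} of Khovanov homology. Their main theorem produces a chain complex $P_n$, called a \emph{universal projector}, which is unique up to homotopy and has Euler characteristic $p_n$. Other constructions were given by Rozansky \cite{Ro} and by Frenkel, Stroppel and Sussan \cite{FSS}. For $n\ge2$ the complex is infinite. It is written out in \cite{CK} for $n=2,3$, where it is eventually periodic. For larger $n$ it is the output of a recursion.

The aim of this paper is to find out how small $P_n$ can be made, and which diagrams it then contains. The answer is read off from one element of the Temperley-Lieb algebra. Give a circle the value $-(v+v^{-1})$, put $\sigma_i^{\pm1}=1+v^{\pm1}e_i$, and expand
\begin{equation}\label{Xi}
\Xi_n=\prod_{i=2}^n\left(\sigma_{i-1}\cdots\sigma_1+av^{2i}\,\sigma_{i-1}^{-1}\cdots\sigma_1^{-1}\right)=\sum_D\xi_D(a,v)\,D
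\end{equation}
in the basis of diagrams, the factors being multiplied from left to right. We construct a universal projector in which a diagram $D$ with $n-2k$ through strands occurs with generating function
\begin{equation}\label{formula}
\frac{\xi_D(a,v)}{\prod_{i=2}^{n-k}(1+av^{2i})\;\prod_{i=n-k+1}^{n}(1-a^2v^{2i})}.
\end{equation}
Here $a^pv^w$ stands for a copy of $q^wD$ in homological degree $w-p$. Thus $D$ occurs on the order of $h^k$ times in homological degrees at most $h$. We prove that no universal projector has a smaller order of growth at any diagram; see theorem \ref{main}.

The closest earlier work is that of Hogancamp \cite{H}. He found periodicity maps $U_2,\dots,U_n$ on $P_n$ and showed that the Koszul complex of all of them is bounded up to homotopy. Consequently $P_n$ is a bounded complex repeated with $n-1$ independent periods. He pointed out that this is not optimal, and discussed which subsets of the $U_i$ suffice. Theorem \ref{bounded} answers that question, in the way suggested by the conjecture of Gorsky, Oblomkov and Rasmussen \cite{GOR}. It also gives the exact chain groups of the minimal complex in every bounded case. The comparison is as follows.

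\medskip
\begin{center}
\begin{tabular}{@{\extracolsep{14pt}}lll}
 & \underline{In \cite{CK,H}} & \underline{Here}\\[2pt]
Number of periods & $n-1$ & $\lfloor n/2\rfloor$, optimal\\
Diagrams in degrees $\le h$ & $O(h^{n-1})$ & order $h^{\lfloor n/2\rfloor}$, optimal\\
Repeated block & bounded & minimal, $2^{\lfloor n/2\rfloor}E_{n+1}$ diagrams
\end{tabular}
\end{center}
\medskip

\noindent
A different way of reducing the number of generators, by systematic Gaussian elimination in torus braids, was recently studied by Caprau, Gonz\'alez, Lee and Sazdanovi\'c \cite{CGLS}.

Our proof uses the deformation of Batson and Seed \cite{BS}, in the language of curved complexes from \cite{GH}; deformed projectors appear in \cite{BGHW}. We show that the multiplicities of diagrams in a suitably deformed Koszul complex form a central element of $\TL_n$, up to the half twist. They are then determined by at most $\lfloor n/2\rfloor+1$ special diagrams, for which they can be computed directly. This is modeled on the trace property and the freeness \cite{Ra} of the Hochschild homology of Soergel bimodules. The element $\Xi_n$ is the half twist times the generating function of the elementary symmetric polynomials in inverse Jucys-Murphy elements. In characteristic zero, Bezrukavnikov and Tolmachov \cite{BT} found such Jucys-Murphy filtrations on a complex which is the Koszul dual counterpart of the Koszul complex of all the $U_i$. We do not use these results, and we work integrally.

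Two things are not achieved. We give formulae for chain groups, but not for differentials. Also, although the bounded complexes are minimal, the infinite complex \eqref{formula} is only shown to be minimal at $D$ up to an explicit constant factor $\theta_D$.

\section{Diagrams and Multiplicities}

\subsection{Conventions}
As in \cite{CK}, $\Kom(n)$ is the category of bounded below complexes, finite in each homological degree, over Bar-Natan's category of dotted cobordisms. The ground ring is $\Z[\alpha]$, where $\alpha$ is the value of two dots on one sheet. Circles are always removed by delooping, so a \emph{diagram} is a crossingless matching of $n$ top and $n$ bottom points. A \emph{cap} is an arc with both ends on top. In $X\otimes Y$ the first factor is drawn above the second.

A cobordism of degree $g$ is a morphism $q^wD\to q^{w+g}D'$. Saddles, dots and $\alpha$ have degrees $1$, $2$ and $4$. There are no cobordisms of negative degree between diagrams. Those of degree $0$ are integer multiples of identities, and those of degree $1$ are multiples of saddles.

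Let $t$ be the shift raising homological degree by one, and put
\[ a=t^{-1},\qquad v=qt,\qquad \{i\}=1+av^{2i}. \]
The summand $a^pv^wD$ has \emph{level} $p$, \emph{weight} $w$ and homological degree $w-p$. The \emph{Poincar\'e series} $\ps X$ of a complex is the formal sum of its summands. At $a=-1$, $v=-q$ it becomes the Euler characteristic. A complex has \emph{finite type} if its levels are bounded below and each contains finitely many summands. This property is preserved by cones and by $\otimes$.

We write $\Hom^{p,w}(X,Y)$ for the group of maps of graded objects $X\to a^pv^wY$. These groups form a complex $\Hom(X,Y)$ with differential of bidegree $(1,0)$. The cone of a chain map $X\to Y$ is normalized to be $X\oplus tY$.

\subsection{Multiplicity Complexes}
Write $X=\bigoplus_D D\otimes X_D$, where the $X_D$ are bigraded free abelian groups. Discarding all cobordisms of positive degree makes $X_D$ a complex $m_D(X)$, whose differential preserves the weight and lowers the level by one. Its homology in level $p$ is denoted by $H_pm_D(X)$. The functor $m_D$ is additive, so this homology is a homotopy invariant of $X$. Its rank bounds from below the number of copies of $D$ in any complex equivalent to $X$.

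We call $X$ \emph{minimal} if every $m_D(X)$ has zero differential. A minimal complex has the fewest possible copies of each diagram in each bidegree. Note that $m_D(X)$ depends only on the reduction of $X$ modulo $\alpha$.

\subsection{Homotopy Lemmas}
We use Gaussian elimination \cite[\S2]{CK} freely. A \emph{convolution} of complexes $X_i$ is a complex with a filtration, finite and split in each degree, whose subquotients are the $X_i$. As usual, the $X_i$ may be replaced by homotopy equivalent complexes.

\begin{lemma}\label{realize}
Let $X\in\Kom(n)$. For each $D$ let $M_D\simeq m_D(X)$ be a bounded below complex of finitely generated graded free abelian groups. Then $X$ is homotopy equivalent to a complex $X'$ with $m_D(X')\cong M_D$ for all $D$.
\end{lemma}

\begin{proof}
We have $m_D(X)\oplus N_D\cong M_D\oplus N_D'$, where $N_D$ and $N'_D$ are sums of complexes $\Z\xrightarrow{1}\Z$. Add $\bigoplus D\otimes N_D$ to $X$. Each summand of $N'_D$ now gives an identity component of the differential. Eliminate these in order of homological degree.
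\end{proof}

The same elimination shows that a contractible complex is a direct sum of cones of identity maps of diagrams.

\begin{lemma}\label{telescope}
Let $X$ be an object of $\Kom(n)$ or one of its multiplicity complexes, and let $U\colon X\to a^2v^{2i}X$ be a chain map, $i\ge2$. If $\Cone(U)\simeq Y$, then $X$ is equivalent to a complex with Poincar\'e series $\ps Y/(1-a^2v^{2i})$.
\end{lemma}

\begin{proof}
The shift $u=a^2v^{2i}$ raises homological degree. Form $\bigoplus_{m\ge0}u^m\Cone(U)$, and add to its differential the identity maps from the first half of $u^{m+1}\Cone(U)$ to the second half of $u^m\Cone(U)$. Cancelling these maps leaves $X$. On the other hand this complex is a convolution of the $u^m\Cone(U)\simeq u^mY$.
\end{proof}

\section{Periodicity Maps and Statement of the Main Theorem}

\begin{definition}[\cite{CK}]
A complex $P\in\Kom(n)$ is a \emph{universal projector} if its homological degrees and weights are nonnegative, its term of degree zero is the identity diagram $1$, this diagram occurs nowhere else, and $P$ \emph{kills turnbacks}: $e_i\otimes P\simeq0\simeq P\otimes e_i$ for $0<i<n$.
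\end{definition}

By \cite[\S3]{CK} a universal projector $P_n$ exists and is unique up to homotopy. Suppose that $X$ kills turnbacks and that $Y$ contains no identity diagram. Then $X\otimes Y$ and $Y\otimes X$ are contractible, and $\Hom(X,Y)$ is acyclic. This is clear when $Y$ is a single diagram, and follows in general by filtering $Y$ by homological degree. In particular $X$ absorbs $P_m\sqcup1^{n-m}$ on either side, and the projection $P_n\to1$ induces a quasi-isomorphism $\Hom(X,P_n)\to\Hom(X,1)$.

We need the following results, stated in the introduction of \cite{H}. The arrows there are reversed, and we have translated to the conventions of \cite{CK}.

\begin{theorem}[Hogancamp]\label{hog}
Let $\alpha=0$.
\begin{enumerate}
\item The complex $\End(P_n)$ is homotopy equivalent to
\[ \Z[u_1,\dots,u_n]/(u_1^2)\otimes\Lambda[\zeta_2,\dots,\zeta_n], \]
where $u_i$ and $\zeta_i$ have bidegrees $(2,2i)$ and $(3,2i+2)$, with a differential satisfying $du_i=0$ and $d\zeta_i\in 2u_1u_i+\Z[u_2,\dots,u_{i-1}]$.
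\item For $2\le i\le n$ let $U_i\colon P_n\to a^2v^{2i}P_n$ represent $u_i$, and let $Q_n$ be the cone of $U_n$. Then $\Cone(U_i)\simeq(Q_i\sqcup1^{n-i})\otimes P_n$. Moreover $Q_n$ is equivalent to a convolution of the sequence obtained by applying $(P_{n-1}\sqcup1)\otimes-$ to
\begin{multline}\label{FK}
1\to ve_{n-1}\to\cdots\to v^{n-1}e_{n-1}\cdots e_1\\
\to av^{n+1}e_{n-1}\cdots e_1\to\cdots\to av^{2n-1}e_{n-1}\to av^{2n}1,
\end{multline}
in which all arrows except the middle one are saddles.
\end{enumerate}
\end{theorem}

By (1), $H^{p,w}\End(P_n)$ vanishes at $\alpha=0$ for $p<0$ and for $p=3$. Since $\alpha$ has bidegree $(4,4)$, the first of these facts shows that $U_i$ lifts to $\Z[\alpha]$, uniquely up to homotopy. For $I=\{i_1<\dots<i_r\}\subset\{2,\dots,n\}$ define the Koszul complex
\[ P_n(I)=\Cone(U_{i_1})\otimes\cdots\otimes\Cone(U_{i_r})\otimes P_n. \]
It kills turnbacks and has Euler characteristic $\prod_{i\in I}(1-q^{2i})\,p_n$.

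Let $\Theta_n=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_{n-1}\cdots\sigma_1)$ be the half twist, and let $\theta_D$ be the coefficient of $D$ in $\Theta_n$ at $v=1$. Since $\sigma_i=\sigma_i^{-1}$ at $v=1$, we have
\begin{equation}\label{v=1}
\xi_D(a,1)=(1+a)^{n-1}\theta_D .
\end{equation}

\begin{theorem}\label{main}
Let $n>0$.
\begin{enumerate}
\item There is a universal projector in $\Kom(n)$ in whose Poincar\'e series each diagram $D$ with $k$ caps has coefficient \eqref{formula}. In particular, if $k\ge1$ then $D$ occurs exactly $\theta_D\binom{p+k-1}{k-1}$ times in each level $p\ge0$.
\item If $D$ has $k\ge1$ caps, then $H_pm_D(P_n)$ has rank at least $\binom{p+k-1}{k-1}$. Hence every universal projector contains at least this many copies of $D$ in level $p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{bounded}
The complex $P_n(I)$ is homotopy equivalent to a bounded complex if and only if $I$ contains every $i$ with $\lceil n/2\rceil<i\le n$. In that case it is equivalent over $\Z[\alpha]$ to a minimal complex with Poincar\'e polynomial
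\[ \Xi_n\Big/\prod_{2\le i\le n,\ i\notin I}(1+av^{2i}). \]
\end{theorem}

Both theorems are proved in section \ref{proofs}. We record two consequences.

\begin{corollary}[Optimal growth]
The projector of theorem \ref{main} has $O(h^{\lfloor n/2\rfloor})$ summands in homological degrees at most $h$. There is a constant $c_n>0$ such that every universal projector has at least $c_nh^{\lfloor n/2\rfloor}$ such summands.
\end{corollary}

\begin{proof}
The largest number of caps is $\lfloor n/2\rfloor$. By \eqref{formula}, the summands in level $p$, and hence the groups $H_pm_D(P_n)$, lie in homological degrees between $p-O(1)$ and $(n-1)p+O(1)$. Now sum the two counts in theorem \ref{main} over $p$.
\end{proof}

Define the Euler zigzag numbers by $\sum E_mx^m/m!=\sec x+\tan x$.

\begin{corollary}[The smallest block]
The element $\prod_{i=\lceil n/2\rceil+1}^n(1-q^{2i})\,p_n$ is categorified by a minimal complex $Q$ which kills turnbacks and has exactly $2^{\lfloor n/2\rfloor}E_{n+1}$ summands. The projector $P_n$ is equivalent to a complex with Poincar\'e series $\ps Q/\prod_{i=\lceil n/2\rceil+1}^n(1-a^2v^{2i})$.
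\end{corollary}

\begin{proof}
Take the smallest $I$ in theorem \ref{bounded}. By \eqref{v=1} there are $2^{\lfloor n/2\rfloor}\sum\theta_D$ summands. By \eqref{theta} below, the $\theta_D$ are the multiplicities obtained by resolving the matching in which any two of $n$ chords cross. Their sum is $E_{n+1}$ \cite{N,HJO}. The last claim follows from lemma \ref{telescope}.
\end{proof}

\section{Explicit Formulae for Few Strands}

Put $\Delta_i=1-a^2v^{2i}$.

\subsection{The Second and Third Projectors}
We have $\Xi_2=\{2\}+v\{1\}e_1$, so \eqref{formula} gives $1+ve_1/(1-av^2)$. These are the terms $1\to qe_1\to q^3e_1\to\cdots$. For three strands it gives
\[ 1+\frac{v\{2\}}{\Delta_3}(e_1+e_2)+\frac{v^2\{1\}}{\Delta_3}(e_1e_2+e_2e_1), \]
the Poincar\'e series of the $4$-periodic complex in \cite[\S4]{CK}.

\subsection{The Fourth Projector}
The coefficients of the thirteen diagrams other than $1$ are as follows.
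\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c}
D&\text{coefficient}&\theta_D\\ \hline
e_1,\ e_3& v\{3\}/\Delta_4&1\\
e_2& v(1+v^2)\{2\}/\Delta_4&2\\
e_1e_2,\ e_2e_1,\ e_2e_3,\ e_3e_2& v^2\{2\}/\Delta_4&1\\
e_1e_2e_3,\ e_3e_2e_1& v^3\{1\}/\Delta_4&1\\
e_1e_3& v^2(1+v^2)\{2\}^2/(\Delta_3\Delta_4)&2\\
e_1e_3e_2,\ e_2e_1e_3& v^3\{2\}^2/(\Delta_3\Delta_4)&1\\
e_2e_1e_3e_2& v^4\{1\}\{2\}/(\Delta_3\Delta_4)&1
\end{array}
\]
When $\theta_D=1$ the two counts in theorem \ref{main} agree, so no copy of $D$ can be removed. The smallest blocks for $n=2,3,4,5$ have $4$, $10$, $64$ and $244$ summands.

\section{Deformations}

From now on $\alpha=0$. This does not change any multiplicity complex, and lemma \ref{realize} will take us back to $\Z[\alpha]$ at the end.

\subsection{Curved Complexes}
Let $B$ be a commutative graded ring, free over $\Z$ and generated by finitely many elements of degree $v^2$, and let $B_+$ be the ideal they generate. Number the boundary points $1,\dots,2n$ clockwise from the top left. Let $x_i$ be a dot next to the $i$th point; it commutes with all cobordisms. Given \emph{parameters} $y_1,\dots,y_{2n}\in B$ of degree $v^2$, put
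\[ \omega=\sum_{i=1}^{2n}(-1)^iy_ix_i. \]
We record the parameters as $(y\,|\,y')$, listing those on top and those on the bottom from left to right.

\begin{definition}
A \emph{curved complex} is an object $X=\bigoplus_DD\otimes X_D$, where the $X_D$ are bigraded $B$-modules, with a $B$-linear map $d$ of homological degree one such that $d^2=\omega$. A \emph{deformation} of a complex $X$ of finite type is a curved complex $X\otimes B$ whose differential reduces to that of $X$ modulo $B_+$.
\end{definition}

Homotopies and cones make sense for curved complexes with fixed parameters. Stacking curved complexes with parameters $(y\,|\,y')$ and $(y'\,|\,y'')$ gives one with parameters $(y\,|\,y'')$. Since $m_D$ discards dots, $m_D(X)$ is an ordinary complex of $B$-modules.

Gaussian elimination remains valid. Indeed, let $X=X'\oplus A\oplus A'$ as a graded object, and suppose that the component $\varphi\colon A\to A'$ of $d$ is invertible. Then $A\oplus dA$ is a complement to $X'$. It is preserved by $d$, because $d^2A=\omega A\subset A$, and it is contractible. So $X$ is equivalent to $X'$ with the usual corrected differential.

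\begin{lemma}\label{perturb}
\begin{enumerate}
\item Suppose that a curved complex has a graded summand $N\otimes M$, where $N$ is a contractible complex and $M$ is a graded quotient of $B$, and that the diagonal block of $d$ on this summand reduces to $\pm d_N$ modulo $B_+$. Then the summand can be removed by Gaussian elimination.
\item If $X\simeq X'$ have finite type, every deformation of $X$ is equivalent to a deformation of $X'$.
\item If $H^{1,w}\End(X)=0$ for $w>0$, any two deformations of $X$ with the same parameters are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
These are standard arguments; compare \cite{GH}. For (1), write $N=(A\xrightarrow{1}tA)$. The corresponding component of $d$ is $\pm1$ modulo $B_+$. It is invertible because each homological degree involves only finitely many graded pieces of $B$.

For (2), choose contractible complexes with $X\oplus N\cong X'\oplus N'$. Deform $N=(A\xrightarrow{1} tA)$ by adding the map $\omega\colon tA\to A$, and remove $N'$ using (1).

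For (3), the term of lowest weight $w$ in the difference of the two differentials is a cycle in $\End^{1,w}(X)\otimes B_w$. It is the boundary of some $g$, and conjugation by $1\pm g$ removes it. Continue by induction on $w$.
\end{proof}

\subsection{An Elementary Curved Complex}
Let $R=\Z[y_1,\dots,y_n]$, and let $R'$ be a copy of it in the variables $y'_i$. For $0<s<n$ let $B_s=R\otimes_{R^s}R'$, where $R^s$ consists of the polynomials symmetric in $y_s,y_{s+1}$. This ring is free over each of $R$ and $R'$, with basis $1$ and $\rho=y_s-y'_s$. Put $\bar B_s=B_s/(y_s-y'_{s+1})$. Since $\rho\,(y_s-y'_{s+1})=0$, multiplication by $\rho$ defines a map $\bar B_s\to B_s$. Let $\iota\colon 1\to e_s$ and $\pi\colon e_s\to1$ be the saddles, and define
\[ \mathsf T_s=(1\otimes B_s)\oplus(ve_s\otimes\bar B_s),\qquad d=\iota\otimes\mathrm{pr}+(-1)^s\pi\otimes\rho. \]
By neck cutting, $\pi\iota$ and $\iota\pi$ are each the sum of the dots on the two arcs involved. It follows that $\mathsf T_s$ is a curved complex with parameters $(y\,|\,y')$. It is a Temperley-Lieb version of the free-monodromic tilting object of \cite{AMRW}. Its specialization $\mathsf S_s=\mathsf T_s\otimes_{B_s}\bar B_s$ is the deformed crossing of \cite{BS}, which interchanges two adjacent parameters.

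\begin{lemma}\label{absorb}
Let $\mathbf X$ be a deformation over $R'$, with top parameters $y'$, of a complex $X$ which kills turnbacks. Then $\mathsf T_s\otimes_{R'}\mathbf X$ is equivalent to a deformation of $X$ over $B_s$, and $\mathsf S_s\otimes_{R'}\mathbf X$ to a deformation of $X$ over $\bar B_s$.
\end{lemma}

\begin{proof}
Remove $(e_s\otimes X)\otimes\bar B_s$ by lemma \ref{perturb}(1). The correction to the differential is divisible by $\rho$.
\end{proof}

\begin{lemma}\label{wall}
Let $X$ be a curved complex over $R'$ with top parameters $y'$. There are isomorphisms of $R'$-modules
\[
H_pm_D(\mathsf T_s\otimes_{R'}X)\cong
\begin{cases}
(1+v^2)\,H_pm_D(X)&\text{if $D$ has no cap $(s,s+1)$,}\\
\bigoplus_{D'}v\,H_pm_{D'}(X)&\text{otherwise,}
\end{cases}
\]
where $D'$ runs over the diagrams without that cap which satisfy $e_sD'=D$.
\end{lemma}

\begin{proof}
Using the basis $1,\rho$, the multiplicity complex is
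\[ m_D(X)\xrightarrow{\ \iota\ }v\,m_D(e_s\otimes X)\xrightarrow{\ \pm\pi\ }v^2m_D(X), \]
together with the maps induced by $d_X$ and a multiple of $\iota$ from the third term to the second. In the first case the middle term vanishes.

In the second case the middle term consists of the $X_{D'}$ and two copies of $X_D$, which come from delooping the circle in $e_s\otimes D$. The map $\iota$ is an isomorphism onto one copy. The map $\pi$ is an isomorphism on the other copy, and vanishes on the remaining summands. The first term and its image form an acyclic subcomplex, and dividing by it removes the extra multiple of $\iota$. Since $\pi$ is onto, the quotient is quasi-isomorphic to $\ker\pi/\operatorname{im}\iota$.

Now $\ker\pi/\operatorname{im}\iota$ is a graded additive functor of the diagram. It takes each $D'$ to $\Z$, always in the same degree, and every other diagram to $0$. It therefore discards all cobordisms of positive degree, and equals $\bigoplus v\,m_{D'}$.
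\end{proof}

Both lemmas hold after a change of base ring, and for stacking on the right, with the same proofs.

\subsection{Generic Parameters}
To any perfect matching $M$ of the boundary points associate the polynomial
\[ g_M=\prod_{\{i<i'\}\in M}(z_{i'}-z_i). \]
The $g_D$, for $D$ a diagram, are linearly independent, since they have distinct leading monomials. On four ordered points one has $g_{13,24}=g_{12,34}+g_{14,23}$. This relation expands every $g_M$ in the $g_D$ with nonnegative coefficients \cite{Rh}. It also shows that, at $v=1$, left multiplication by $\sigma_s=1+e_s$ corresponds under $D\mapsto g_D$ to the interchange of $z_s$ and $z_{s+1}$. In particular
\begin{equation}\label{theta}
\prod_{i=1}^n(z_{n+i}-z_i)=\sum_D\theta_D\,g_D .
\end{equation}

Let $X$ be a deformation over a domain $B$ with fraction field $\K$. In $X_\K=X\otimes_B\K$ the weight is lost, but the level and the parity of the homological degree remain. Cobordisms of positive degree form a nilpotent ideal. Hence Gaussian elimination replaces $X_\K$ by a \emph{minimal model} $\bigoplus_DD\otimes Hm_D(X_\K)$, whose differential involves only such cobordisms. Put
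\[ \Phi_p(X)=\sum_D\dim_\K H_pm_D(X_\K)\;g_D. \]
A \emph{block} is a maximal set of boundary points with equal parameters. The next proof adapts the trace argument for deformed preprojective algebras \cite{CBH}.

\begin{lemma}\label{generic}
Suppose that the parameters of the different blocks are linearly independent over $\Q$. Then $\Phi_p(X)$ is unchanged when a constant is added to all variables in any one block.
\end{lemma}

\begin{proof}
Let $d_1$ be the part of the differential of the minimal model which consists of saddles. It preserves the level, and $d_1^2=\omega$.

Each arc $\gamma$ of a diagram joins an even point $i$ to an odd point $i'$. Put $z_\gamma=z_i-z_{i'}$ and $f_D=\prod_\gamma z_\gamma$. Then $g_D=\varepsilon_Df_D$ for a sign $\varepsilon_D$, which changes under a saddle. Let $\tau_D$ be the linear map sending a dot on $\gamma$ to $f_D/z_\gamma$. Then $\tau_D(\omega)=\partial f_D$, where $\partial=\sum y_i\,\partial/\partial z_i$.

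Apply $\varepsilon_D\tau_D\otimes\operatorname{tr}$ to the diagonal entry at $D$ of the equation $d_1^2=\omega$ in level $p$, and sum over $D$. The right side gives $\partial\Phi_p$. On the left, consider a saddle from $D$ to $D'$ which replaces the arcs $\gamma_1,\gamma_2$ by $\gamma_1',\gamma_2'$. It contributes
\[ \varepsilon_D\operatorname{tr}(d_{DD'}d_{D'D})\,(z_{\gamma_1}+z_{\gamma_2})\prod_{\gamma\ne\gamma_1,\gamma_2}z_\gamma, \]
where $d_{D'D}$ and $d_{DD'}$ are the coefficients in $d_1$ of this saddle and its reverse. Since $z_{\gamma_1}+z_{\gamma_2}=z_{\gamma_1'}+z_{\gamma_2'}$, the contribution of the reverse saddle cancels it. So $\partial\Phi_p=0$. As $\Phi_p$ has integer coefficients, it is annihilated by the sum of the $\partial/\partial z_i$ over each block.
\end{proof}

\section{Proof of the Main Theorem}\label{proofs}

For $1\le j\le n$ put $K_n^j=P_n(\{j+1,\dots,n\})$, so that $K^n_n=P_n$. The plan is to compute $Hm_D(K^j_n)$ when $j\ge n/2$ and $D$ has at most $n-j$ caps. For $j<n$, theorem \ref{hog}(2) and absorption give $K^j_n\simeq(K^j_{n-1}\sqcup1)\otimes Q_n$. Hence
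\begin{equation}\label{rec}
K^j_n\ \text{is equivalent to a convolution of}\ (K^j_{n-1}\sqcup1)\otimes\eqref{FK}.
\end{equation}
No circles appear in these products. By induction, using lemma \ref{telescope} to pass from $K^{n-1}_n$ to $K^n_n$, each $K^j_n$ has a model of finite type in nonnegative levels whose only summand of nonpositive homological degree is $1$. In particular,
\begin{equation}\label{pos}
\text{for $D\neq1$, $Hm_D(K^j_n)$ lies in positive homological degrees and weights.}
\end{equation}
By lemma \ref{realize} we may fix a universal projector $P=P_n$ of finite type.

\subsection{Rainbow Diagrams}
For $0\le r\le n/2$ let $D_r$ be the diagram with $r$ nested arcs at the top right, $r$ nested arcs at the bottom left, and $n-2r$ through strands. Thus $D_0=1$.

\begin{lemma}\label{rainbow}
We have $\xi_{D_r}=v^{r(n-r)}\prod_{i=1}^r\{i\}\prod_{i=2}^{n-r}\{i\}$, and so $\theta_{D_r}=1$. If $r\le n-j$, then $m_{D_r}(K^j_n)$ is equivalent to a complex of rank $2^{n-j}$ with Poincar\'e polynomial $\xi_{D_r}/\prod_{i=2}^j\{i\}$.
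\end{lemma}

\begin{proof}
Let $A$ be a diagram on $n-1$ strands and $\mathbf e$ a subword of $e_{n-1}\cdots e_1$. Suppose that $(A\sqcup1)\mathbf e$ is a multiple of $D_r$. If $r=0$, then $A$ and $\mathbf e$ are identities.

If $r>0$, then $\mathbf e$ contains $e_{n-1}$, as the last strand of $D_r$ is not vertical. Each maximal run $e_i\cdots e_l$ in $\mathbf e$ leaves a bottom arc $(l,l+1)$, and the only such arc in $D_r$ is $(r,r+1)$. So $\mathbf e=e_{n-1}\cdots e_r$. Multiplication by this word merely moves one endpoint of $A$ and inserts an arc, so it is injective. It takes $D_{r-1}$ to $D_r$, and therefore $A=D_{r-1}$.

The words $1$ and $e_{n-1}\cdots e_r$ have coefficients $\{n\}$ and $v^{n-r}\{r\}$, both in the last factor of \eqref{Xi} and in \eqref{FK}. The two claims follow by induction on $n$. For the second we use \eqref{rec}, starting from $m_1(P_j)=\Z$.
\end{proof}

Call $Z\in\TL_n$ \emph{twisted central} if $e_sZ=Ze_{n-s}$ for all $s$. The half twist has this property. The Jucys-Murphy elements $J_i=v^{2-2i}\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$ commute with $\TL_{i-1}$, so
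\[ \Xi_n=\prod_{i=2}^n(1+av^2J_i^{-1})\;\Theta_n. \]
Symmetric Laurent polynomials in $J_1=1,J_2,\dots,J_n$ are central. Hence $\Xi_n$ is twisted central too.

\begin{lemma}\label{detect}
Let $Z$ be twisted central, with coefficients in $\Q((v))$. If the coefficients of $D_0,\dots,D_k$ in $Z$ vanish, then so does the coefficient of every diagram with at most $k$ caps.
\end{lemma}

\begin{proof}
Suppose that $Z\neq0$, and let $r$ be the least number of caps occurring in $Z$. We show that $D_r$ occurs. A diagram with $r$ caps is a pair of half diagrams, so the coefficients of these diagrams form a nonzero square matrix $Z_r$. The element $Z$ acts on the cell module spanned by the half diagrams as $Z_rG$, where $G$ is the Gram matrix.

The diagonal entries of $G$ are the $r$th power of the circle value, and the other entries are zero or lower powers. So all principal minors of $G$ are nonzero. In particular the cell module is absolutely simple \cite{GL}. The left-right reflection $\phi$ of half diagrams satisfies $e_s\phi=\phi e_{n-s}$, so Schur's lemma gives $Z_r=\mu\,\phi\, G^{-1}$ with $\mu\ne0$. The halves of $D_r$ are $\phi(b)$ and $b$ for some $b$. Its coefficient is therefore $\mu\,(G^{-1})_{bb}\ne0$.
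\end{proof}

\subsection{Deforming the Koszul Complexes}

\begin{lemma}\label{exist}
There is a deformation $\mathbf P$ of $P$ over $R$ with parameters $(y\,|\,y)$, to which the projection $P\to1$ and all the maps $U_i$ lift.
\end{lemma}

\begin{proof}
Let $Y=P\oplus t1$ be the cone of the projection. Its endomorphisms which vanish on $t1$ form a complex $\mathfrak a=\Hom(P,Y)$, closed under composition. This complex is acyclic, since $Y$ is equivalent to a complex with no identity diagram. With the given parameters $\omega$ vanishes on $1$, so $\omega\in\mathfrak a\otimes R$.

Solve $[d_Y,\mu]+\mu^2=\omega$ for a series $\mu$ with terms in $\mathfrak a\otimes R_+$, one weight at a time. Each obstruction is a cycle because $\omega$ is central, and hence is a boundary. The differential $d_Y+\mu$ consists of a deformation of $P$ and a lift of the projection. The obstructions to lifting $U_i$ lie in the groups $H^{3,w}\End(P)=0$.
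\end{proof}

Let $\mathbf C_i$ be the cone of a lift of $U_i$, and put $\bar y=(y_n,\dots,y_1)$. Stacking $\mathbf P$ on deformed crossings and using lemma \ref{absorb} gives a deformation $\mathbf P^\circ$ of $P$ with parameters $(y\,|\,\bar y)$. Then
\[ \mathbf P(I)=\mathbf C_{i_1}\otimes\cdots\otimes\mathbf C_{i_r}\otimes\mathbf P^\circ \]
is a deformation of $P_n(I)$ over $R$, whose blocks are the pairs $\{i,n+i\}$.

\begin{lemma}\label{rank}
The $R$-module $Hm_D(\mathbf P(I))$ has total rank $2^{|I|}\theta_D$.
\end{lemma}

\begin{proof}
The polynomial $\Phi_p$ is multilinear and homogeneous of degree $n$. By lemma \ref{generic} it is a multiple of \eqref{theta}. So it suffices to treat $D=1$. The functor $m_1$ takes stacking to tensor product, and $m_1(\mathbf P^\circ)=R$. The complex $m_1(\mathbf C_i)$ is the cone of a map $R\to a^2v^{2i}R$, which vanishes because the levels differ.
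\end{proof}

The hypothesis $j\ge n/2$ enters through the next lemma.

\begin{lemma}[Rigidity]\label{rigid}
If $j\ge n/2$, then $H^{1,w}\End(K^j_n)=0$ for all $w>0$.
\end{lemma}

\begin{proof}
We first show, following the method of \cite{H}, that for all $n\ge j$ the homology of $\Hom(K^j_n,1)$ lies in the bidegrees of monomials in $u_1,\dots,u_j,\zeta_2,\dots,\zeta_n$. For $n=j$ this is theorem \ref{hog}(1). For $n>j$ let $L$ be the homology of $\Hom(K^j_{n-1},1)$. Apply $\Hom(-,1)$ to \eqref{rec} and close the last strand. Words of length at least two give acyclic complexes, since a turnback meets $K^j_{n-1}$. Each copy of $e_{n-1}$ contributes a shift of $L$, and each copy of $1$ a shift of $L\oplus Lx_n$. The first saddle in \eqref{FK} cancels a copy of $L$ against $Lx_n$, and the last cancels two copies of $L$. There remain $L$ and a copy of $L$ shifted by $(3,2n+2)$, the bidegree of $\zeta_n$. This proves the claim.

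The complex $K^j_n$ is an iterated cone of copies of $P$, shifted by $\prod_{i\in S}av^{2i}$ for $S\subset\{j+1,\dots,n\}$. So if $H^{1,w}\End(K^j_n)\ne0$, then for some $S$ there is a monomial of bidegree $(1+|S|,\,w+2\sum_{i\in S}i)$. Let it have $b$ factors $u_i$ and $c$ factors $\zeta_i$. Then $b+c\ge1$, and $|S|=2b+3c-1\ge b+2c$. Since $n\le2j$,
\[ w/2\le bj+c(2j+1)-(b+2c)(j+1)<0. \qedhere \]
\end{proof}

\subsection{The Multiplicities}

\begin{proposition}\label{key}
Let $j\ge n/2$, let $\mathbf K=\mathbf P(\{j+1,\dots,n\})$, and let $D$ have at most $n-j$ caps. Then $Hm_D(\mathbf K)$ is a projective $R$-module of finite rank. The group $Hm_D(K^j_n)$ is free abelian, with Poincar\'e polynomial $\xi_D/\prod_{i=2}^j\{i\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: rainbows.} Let $r\le n-j$. By lemmas \ref{rainbow}, \ref{realize} and \ref{perturb}(2), $m_{D_r}(\mathbf K)$ is equivalent to a complex of free $R$-modules of total rank $2^{n-j}$. Its homology has the same rank by lemma \ref{rank}, so its differential is zero. Thus $Hm_{D_r}(\mathbf K)$ is free, of graded rank $\xi_{D_r}/\prod_{i=2}^j\{i\}$.

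\emph{Step 2: twisted centrality.} Let $\mathbf K'$ be the copy of $\mathbf K$ over $R'$, and give $\mathsf T_{n-s}$ the parameters $(\bar y\,|\,\bar y')$. By lemma \ref{absorb}, both sides of
\begin{equation}\label{slide}
\mathsf T_s\otimes_{R'}\mathbf K'\ \simeq\ \mathbf K\otimes_R\mathsf T_{n-s}
\end{equation}
are equivalent to deformations of $K^j_n$ over $B_s$ with parameters $(y\,|\,\bar y')$. So \eqref{slide} holds by lemmas \ref{rigid} and \ref{perturb}(3).

The two copies of the ring $A=R^{S_n}$ of symmetric polynomials coincide in $B_s$. Let $\lambda$ be an isomorphism invariant of finitely generated graded $A$-modules, with values in $\Q((v))$, which is additive on direct sums and satisfies $\lambda(vM)=v\lambda(M)$. Put
\[ Z_p=\sum_D\lambda\bigl(H_pm_D(\mathbf K)\bigr)\,D, \]
the sum being over all diagrams. A circle has the value $-(v+v^{-1})$, so lemma \ref{wall} says that the corresponding sums for the two sides of \eqref{slide} are $(1+v^2+ve_s)Z_p$ and $Z_p(1+v^2+ve_{n-s})$. Hence $Z_p$ is twisted central.

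\emph{Step 3: projectivity.} For a prime $\ell$, let $\lambda(M)$ be the graded dimension of $\Tor_1^A(\mathbb F_\ell,M)$. By step 1 and lemma \ref{detect}, it vanishes on $M=H_pm_D(\mathbf K)$ whenever $D$ has at most $n-j$ caps. So $M$ is free over $A$ locally at each graded maximal ideal $(\ell,A_+)$. The ring $R$ is regular and finite over $A$. By the Auslander-Buchsbaum formula, $M$ is free over $R$ locally at each ideal $(\ell,R_+)$. Being graded, it is projective. Lemma \ref{rank} now shows that only finitely many levels contribute.

The differential of $m_D(\mathbf K)$ lowers the level, and the levels are bounded below. Such a complex of free modules with projective homology splits. Therefore $Hm_D(K^j_n)=Hm_D(\mathbf K)\otimes_R\Z$, which is free abelian.

\emph{Step 4: the formula.} Let $\lambda(M)$ be $(1-v^2)^n$ times the Hilbert series of $\Q\otimes M$. On projective $R$-modules this is the graded rank. In
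\[ \prod_{i=2}^j\{i\}\sum_pa^pZ_p\ -\ \Xi_n, \]
the coefficient of each power of $a$ is twisted central. By step 1 it involves none of $D_0,\dots,D_{n-j}$. Lemma \ref{detect} completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(1)]
Let $D$ have $k$ caps. By proposition \ref{key}, $m_D(K^{n-k}_n)$ is equivalent to its homology, which has Poincar\'e polynomial $\xi_D/\prod_{i=2}^{n-k}\{i\}$. Each $K^{i-1}_n$ is equivalent to the cone of a map $K^i_n\to a^2v^{2i}K^i_n$. Applying lemma \ref{telescope} for $i=n-k+1,\dots,n$ gives a complex $M_D\simeq m_D(P_n)$ with Poincar\'e series \eqref{formula}.

Apply lemma \ref{realize} to the $M_D$ and a universal projector over $\Z[\alpha]$. The result kills turnbacks, since that is a homotopy invariant property. It satisfies the other axioms by \eqref{pos} and because $M_1=\Z$. Finally, by \eqref{v=1}, the series \eqref{formula} equals $\theta_D/(1-a)^k$ at $v=1$. This gives the count in each level.
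\end{proof}

\begin{proof}[Proof of theorem \ref{bounded}]
Put $j=\lceil n/2\rceil$. Then proposition \ref{key} applies to every diagram, and treats $I=\{j+1,\dots,n\}$. Add further indices $i$ in decreasing order. The map $\mathbf P\otimes\mathbf P(I)\to\mathbf P(I)$ is an equivalence, as its cone deforms a contractible complex. So $\mathbf P(I\cup\{i\})$ is equivalent to the cone of an endomorphism of $\mathbf P(I)$. By lemma \ref{rank}, this endomorphism induces a map of rank zero on $Hm_D(\mathbf P(I))$. That module is projective by induction, so the map is zero. The homology of the cone is therefore projective, and its graded rank is multiplied by $1+av^{2i}$.

As in step 3, $Hm_D(P_n(I))$ is free abelian with the required Poincar\'e polynomial. Lemma \ref{realize} now gives the minimal complex over $\Z[\alpha]$.

Conversely, let $k=\lfloor n/2\rfloor$. By \eqref{formula} and lemma \ref{rainbow}, the Euler characteristic of $m_{D_k}(P_n(I))$ is
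\[ \pm q^{k(n-k)}\prod_{i\in I}(1-q^{2i})\prod_{i=1}^k(1-q^{2i})\Big/\prod_{i=j+1}^n(1-q^{2i}). \]
Suppose that $j<m\le n$ and $m\notin I$. No index in the numerator is divisible by $m$, so there is a pole where $q^2$ is a primitive $m$th root of unity. For a bounded complex we would have a Laurent polynomial.
\end{proof}

\subsection{The Lower Bound}
The idea is to deform $P_n$ into $k$ copies of $P_2$, and then to braid these into the position of the given diagram.

\begin{proof}[Proof of theorem \ref{main}(2)]
Let $B=\Z[c_1,\dots,c_{n-k}]$, with fraction field $\K$. Specialize the deformation $\mathbf P$ of lemma \ref{exist} at
\[ y=(c_1,c_1,c_2,c_2,\dots,c_k,c_k,c_{k+1},\dots,c_{n-k}), \]
and call the result $X$. Let $\Pi=P_2\sqcup\dots\sqcup P_2\sqcup1^{n-2k}$, where $P_2$ is the minimal complex $1\to qe_1\to q^3e_1\to\cdots$. The diagrams in $\Pi$ are the $e_S=\prod_{i\in S}e_{2i-1}$ with $S\subset\{1,\dots,k\}$. Since $\omega$ vanishes on them, $\Pi\otimes B$ is a curved complex with parameters $(y\,|\,y)$. We claim that
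\begin{equation}\label{split}
X_\K\simeq\Pi\otimes X_\K\simeq\Pi_\K .
\end{equation}
The first equivalence holds because the cone of $\Pi\otimes X\to X$ deforms a contractible complex.

For the second, let $Y$ be the minimal model of the cone of $X_\K\to1$. It contains no identity diagram. The blocks have two or four points. A translation invariant multilinear polynomial in two variables has degree at most one. In four variables it has degree at most two, and those homogeneous of degree two are spanned by $g_{12,34}$ and $g_{14,23}$. By lemma \ref{generic}, each $\Phi_p$ of the cone lies in the span of the $g_{e_S}$. So $Y$ contains only diagrams $e_S$ with $S\ne\emptyset$.

Each $\Pi\otimes e_S$ is then contractible. Hence $\Pi\otimes Y$, with the differential $d_\Pi\otimes1$ alone, has the form $A\xrightarrow1tA$. Adding $1\otimes d_Y$ changes this identity to $1+\nu$, where $\nu$ lowers the homological degree in $\Pi$. As $\Pi$ is bounded below, $1+\nu$ is invertible. So $\Pi\otimes Y$ is contractible, which proves \eqref{split}.

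The diagram $e_1$ occurs once in each nonnegative level of $P_2$. Therefore
\begin{equation}\label{product}
\sum_pa^p\Phi_p(X)=\prod_{\text{blocks of size }2}g_{12}\ \prod_{\text{blocks of size }4}\Bigl(g_{14,23}+\frac{g_{12,34}}{1-a}\Bigr),
\end{equation}
where the subscripts refer to the points of each block in increasing order.

Suppose that the top parameters in positions $s$ and $s+1$ differ. Then $B_s\otimes_{R'}\K=\K\times\K$, and $\mathsf T_s\otimes X_\K=X_\K\oplus(\mathsf S_s\otimes X_\K)$. By lemma \ref{wall}, passing from $X$ to $\mathsf S_s\otimes X$ multiplies $\sum_D\dim H_pm_D(X_\K)\,D$ by $1+e_s$, taken at $v=1$. In other words, it interchanges $z_s$ and $z_{s+1}$ in $\Phi_p$. So \eqref{product} continues to hold for the new blocks. By lemma \ref{absorb}, we still have a deformation of $P$ up to homotopy. The same applies at the bottom.

In this way we may rearrange the top and bottom parameters arbitrarily. Given $D$ with $k$ caps, place $c_i$ at both ends of its $i$th cap and of its $i$th bottom arc, for $i\le k$. Place the remaining parameters at the ends of its through strands. Expanding \eqref{product} gives a sum of terms $g_M/(1-a)^r$, one of which is $g_D/(1-a)^k$. Every $g_M$ is a nonnegative combination of the polynomials of diagrams, so
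\[ \dim_\K H_pm_D(X_\K)\ge\binom{p+k-1}{k-1}. \]
Finally, $m_D(X)$ is a complex of free $B$-modules, of finite rank in each level, which specializes to $m_D(P)$ when all $c_i=0$. The rank of homology cannot decrease under specialization.
\end{proof}

\end{document}
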